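\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title[Completeness of the Askey scheme]{Contiguous relations and the completeness of the Askey scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all second-order difference operators with rational coefficients that have an
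eigenfunction which is holonomic in the spectral variable. They are the Darboux transforms of the
recurrence operators of the Askey scheme and their limit cases. Hence orthogonal polynomials with
rational recurrence coefficients that are given by a proper hypergeometric sum, with any number of
summation variables and parameters, come from the Askey scheme by association and a rational
spectral transformation. For single sums no assumption on the recurrence is needed. A $q$-analog,
for coefficients that are finite at $0$ and $\infty$, leads to the Askey--Wilson operator.
\end{abstract}
\maketitle

\section{Introduction}
The orthogonal polynomials in the Askey scheme \cite{KLS} satisfy a recurrence relation
\begin{equation}\label{eq:rec}
\la p_n(\la)=p_{n+1}(\la)+b_np_n(\la)+a_np_{n-1}(\la),\qquad p_{-1}=0,\quad p_0=1,
\end{equation}
with $a_n,b_n$ rational in $n$, and they are terminating hypergeometric series. One would like to
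know whether there are other families with these two properties, for instance above the Wilson
polynomials. Tridiagonalization is one way to look for them. With this method Ismail and Koelink
\cite{IK} pass from the Jacobi to the Wilson polynomials, and Groenevelt and Koelink \cite{GK}
obtain matrix-valued Wilson polynomials together with a hypergeometric function transform. In
\cite{GK} it is asked whether the construction has an analog one level higher. It is also pointed
out there that the familiar hypergeometric kernels are bispectral because of contiguous relations,
and it is left open whether the new kernel is bispectral.

In this paper we take the contiguous relations as the starting point. Suppose that $p_n$ satisfies
a linear differential or difference equation in the spectral variable, of any order, with
coefficients that are rational in that variable \emph{and in $n$}. By the theorem of Wilf and
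Zeilberger \cite{WZ} this holds for every proper hypergeometric multiple sum. We show that for a
rational recurrence \eqref{eq:rec} this property alone leads back to the Askey scheme.

The usual characterizations of the scheme assume a dual eigenvalue equation, in which $n$ occurs
only in the eigenvalue. For order two these are the theorems of Bochner \cite{Bo}, Leonard
\cite{Le} and Gr\"unbaum and Haine \cite{GH}. For differential operators of arbitrary order this is
the Bochner--Krall problem, recently solved by Castillo and Shapiro \cite{CS}. Results that start
from a series concern single sums of a restricted shape. Vinet and Zhedanov \cite{VZ} and
Verde-Star \cite{VS} use expansions in a Newton basis on which an operator acts bidiagonally.
Bernstein, Gourevitch and Sahi \cite{BGS} classify the expansions in monomials for which the ratio
of consecutive coefficients is a polynomial in $n$. If the equations in the spectral variable may
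depend on $n$ in an arbitrary way, one finds the much larger Laguerre--Hahn class \cite{Ma}.

The main point of the proof is that the singularities of the recurrence are severely restricted. A
pole that cannot be removed makes two continued fractions equivalent, and this forces a reflection
symmetry of the recurrence. The denominators in the Jacobi, Hahn and Wilson recurrences arise in
this way. The other poles are then removed by a change of lattice. This last step uses the
description of difference equations by vector bundles, as in Arinkin and Borodin \cite{AB} and,
with a symmetry, Rains \cite{Ra}. It is similar in spirit to the theorems on monodromy-free
potentials in \cite{DG,Ob}. The reflection was used in \cite{GY,Il} to construct bispectral Darboux
transforms; here it is a conclusion.

Three situations are not classified. These are recurrence coefficients that are not rational, such
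as those of sieved polynomials; series whose parameters depend nonlinearly on the spectral
variable, such as the Pollaczek polynomials; and $q$-difference operators whose coefficients have a
pole at $0$ or $\infty$.

The paper is arranged as follows. Section \ref{sec:main} states the classification. In Section
\ref{sec:op} we apply it to orthogonal polynomials, and we show that the kernel from \cite{GK} is
not bispectral. Section \ref{sec:proofs} contains the proofs for Section \ref{sec:main}.\\

\textbf{Notations.} $\N=\{0,1,2,\ldots\}$, and $(a)_k$ is the shifted factorial. The degree of a
rational function, or of a series in descending powers, is its order of growth at infinity, and
$O(\cdot)$ and $o(\cdot)$ refer to this degree. We abbreviate $g(x+1)$ to $g^+$, and we call
$g^+/g$ a \emph{coboundary}. The adjugate of a matrix $C$ is $\adj C$.

\section{Difference operators with holonomic eigenfunctions}\label{sec:main}
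Here we state the main results. They are proved in Section \ref{sec:proofs}.\\

Let $(Sf)(x)=f(x+1)$. For $a,b\in\C(x)$, $a\neq0$, we set
\begin{equation}\label{eq:J}
J=S+b(x)+a(x)S^{-1},\qquad \De=b\,b^+-4a^+,\qquad
A_\la(x)=\begin{pmatrix}\la-b(x)&-a(x)\\1&0\end{pmatrix}.
\end{equation}
Then $Jf=\la f$ is the system $Y^+=A_\la Y$ for $Y=(f,S^{-1}f)^t$. An operator
$\si S+b+\tau S^{-1}$ is brought to the form \eqref{eq:J}, with $a(x)=\si(x-1)\tau(x)$, by
conjugating with a function of $x$.

Let $\la(s)$ be a nonconstant polynomial. Consider a function $f(x,s)$, defined for large $x$ in a
set $x_0+\N$ and meromorphic in $s$, with $Jf=\la(s)f$. Functions that agree for large $x$ are
identified. We call $f\neq0$ a \emph{holonomic eigenfunction} if
\begin{equation}\label{eq:hol}
\sum_{j=0}^N\ga_j(x,s)f(x,s+j)=0\qquad\text{or}\qquad
\sum_{j=0}^N\ga_j(x,s)\,\partial_s^jf(x,s)=0,
\end{equation}
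with $\ga_j\in\C(x,s)$ not all zero. In the first case $s$ ranges over $\C$. In the second case we
take $\la=s$, ranging over any domain. We say that $J$ has a \emph{contiguous relation} if there is
a $2\times2$ matrix $B$ over $\C(x,s)$ such that
\begin{equation}\label{eq:cont}
B^+A_{\la(s)}=A_{\la(s+m)}B\qquad\text{or}\qquad \partial_\la A_\la=B^+A_\la-A_\la B.
\end{equation}
In the first case $B$ is invertible and $m$ is a positive integer. In the second case $\la=s$.

We call $J$ \emph{classical} if, after a translation of $x$, it has one of the following forms.
\begin{itemize}
\item[(L)] $a$ and $b$ are polynomials, $\deg b\le2$ and $\deg\De\le2$.
\item[(Q)] For a constant $\ga$ and a polynomial $P\neq0$ of degree at most $4$,
\begin{equation}\label{eq:Q}
a(x)=\si(x-1)\si(-x),\qquad b(x)=\ga-\si(x)-\si(-x),\qquad \si(x)=\frac{P(x)}{2x(2x+1)}.
\end{equation}
\end{itemize}
Taking $x=n+c$ gives the recurrences of the associated polynomials of the Askey scheme, with
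complex parameters, and of their limit cases:
\[
\begin{array}{c|l||c|l}
\deg P&\text{type (Q)}&\deg a&\text{type (L)}\\ \hline
4&\text{Wilson, Racah}&4&\text{(continuous) dual Hahn}\\
3&\text{(continuous) Hahn}&2&\text{Meixner(--Pollaczek), Krawtchouk, Laguerre}\\
2&\text{Jacobi}&1&\text{Charlier, Hermite}\\
1,\,0&\text{Bessel, Lommel}&0&\text{Lommel (in the order), Chebyshev}
\end{array}
\]
Finally, $J$ is a \emph{Darboux transform} of $J_0$ if $J\mathcal P=\mathcal PJ_0$ for a nonzero
difference operator $\mathcal P$ with coefficients in $\C(x)$.

\begin{thm}\label{thm:main}
For the operator \eqref{eq:J} the following are equivalent.
\begin{enumerate}[(i)]
\item $J$ has a holonomic eigenfunction.
\item $J$ has a contiguous relation.
\item $\deg b\le2$, $\deg\De\le2$, and $Jf=\la f$ has a formal solution
\begin{equation}\label{eq:wave}
f=\la^x\big(1+c_1(x)\la^{-1}+c_2(x)\la^{-2}+\cdots\big),\qquad c_k\in\C(x).
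\end{equation}
\item $J$ is a Darboux transform of a classical operator.
\end{enumerate}
\end{thm}

\begin{rem}
Neither part of (iii) implies the other. A solution \eqref{eq:wave} exists whenever $a$ and $b$ are
polynomials, of any degree. The Pollaczek recurrence satisfies the degree bounds, but its $c_1$ is
in general a harmonic sum.
\end{rem}

For the $q$-analog let $q\in\C^*$ not be a root of unity, and let $(Sf)(x)=f(qx)$ in \eqref{eq:J}.
An eigenfunction $f(x,z)\ne0$ is now defined for $x\in x_0q^\N$ and meromorphic in $z\in\C^*$, and
its eigenvalue $\la(z)$ is a nonconstant Laurent polynomial. It is \emph{$q$-holonomic} if the
functions $f(x,q^jz)$, $j\in\N$, are linearly dependent over $\C(x,z)$.

\begin{thm}\label{thm:q}
Suppose that $a$ and $b$ are finite at $0$ and $\infty$, and that $J$ has a $q$-holonomic
eigenfunction. Then, with $(x,q)$ replaced by $(cx^k,q^k)$ for suitable $c$ and $k$, the operator
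$J$ is a Darboux transform of an Askey--Wilson operator, with coefficients
\[
a_0(x)=\si(x/q)\si(1/x),\qquad b_0(x)=\ga-\si(x)-\si(1/x),\qquad
\si(x)=\frac{P(x)}{(1-x^2)(1-qx^2)},
\]
where $P\ne0$ is a polynomial of degree at most $4$.
\end{thm}

\section{Hypergeometric orthogonal polynomials}\label{sec:op}
Let $p_n$ be given by \eqref{eq:rec}, with $a_n\neq0$ for $n\ge1$. Positivity is not assumed. Let
$\mathcal S(\la)=\sum_k\mu_k\la^{-k-1}$ be the generating series of the moments.

\subsection{Multiple sums}
Assume that $a_n=a(n)$ and $b_n=b(n)$ for large $n$, with $a,b\in\C(x)$.

\begin{thm}\label{thm:op}
The eigenfunction $p_n(\la)$ is holonomic, for some choice of $\la(s)$, if and only if $J$ is a
Darboux transform of a classical operator $J_0$. In that case
\begin{equation}\label{eq:spectral}
\mathcal S=\frac{h_1\mathcal S_0+h_2}{h_3\mathcal S_0+h_4},\qquad h_i\in\C[\la],
\end{equation}
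where $\mathcal S_0$ is the moment series of a family of associated polynomials of $J_0$.
\end{thm}

So $\mathcal S$ is a rational spectral transform of $\mathcal S_0$ in the sense of Zhedanov
\cite{Zh}.

\begin{proof}
One direction is contained in Theorem \ref{thm:main}. Conversely, assume \eqref{eq:cont}, and let
$T_n=A_\la(n-1)\cdots A_\la(n_0)$ with $n_0$ large. Then
\[
T_n(\la(s+m))=B(n)T_n(\la(s))B(n_0)^{-1}\qquad\text{or}\qquad
\partial_\la T_n=B(n)T_n-T_nB(n_0).
\]
Since $p_n$ lies in the $\C[\la]$-span of the four entries of $T_n$, it is holonomic.

The systems for $J$ and $J_0$ are related by a rational gauge transformation. It maps the line
$v^r$ of \eqref{eq:lines} to the corresponding line for $J_0$. So for large $n$ the continued
fractions $r(n)$ of \eqref{eq:cf} for $J$ and $J_0$ are related by a fractional linear map over
$\C(\la)$. They are tails of the continued fractions for $\mathcal S$ and $\mathcal S_0$, which
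gives \eqref{eq:spectral}.
\end{proof}

A \emph{proper hypergeometric sum} is a terminating sum $\sum_{k\in\Z^d}F(n,s,k)$ as in \cite{WZ}.
Here $F$ is the product of a polynomial in $(n,s,k)$, a monomial $z_1^{k_1}\cdots z_d^{k_d}$, and
finitely many factors $\Gamma(\ga+\ell(n,s,k))^{\pm1}$, with $\ga\in\C$ and $\ell$ an integral linear
form. The $z_i$ are constants; if $s$ does not occur in the $\Gamma$-functions, they may be
polynomials in $s=\la$. By the fundamental theorem of \cite{WZ} such a sum satisfies
\eqref{eq:hol}, with $x=n$. A factor depending only on $n$ does not affect \eqref{eq:hol}.

\begin{cor}
If $p_n(\la(s))$ is a proper hypergeometric sum, up to normalization, then $J$ is a Darboux
transform of a classical operator and \eqref{eq:spectral} holds. In particular, no such sum exists
if $\deg b\geq3$ or $\deg\De\geq3$.
\end{cor}

\subsection{Single sums}
For single sums the rationality of the recurrence is automatic.

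\begin{cor}
Let $\mu$ be a polynomial of degree at most $2$. Let $p_n$ be any monic orthogonal polynomials with
\[
p_n(\la)=\sum_{k=0}^nc(n,k)\prod_{j=0}^{k-1}\big(\la-\mu(j)\big),\qquad
\frac{c(n,k+1)}{c(n,k)}=R(n,k)\neq0\quad(0\le k<n),
\]
for a rational function $R$. Then $a_n$ and $b_n$ are rational for large $n$, the operator $J$ is a
Darboux transform of a classical one, and \eqref{eq:spectral} holds.
\end{cor}

\begin{proof}
The numbers $c(n,n-1)$ and $c(n,n-2)$ are rational in $n$. Hence so are the coefficients of
$\la^{n-1}$ and $\la^{n-2}$ in $p_n$, and therefore $b_n$ and $a_n$. If $\mu$ is not constant, put
$\la=\mu(s)$; each $\mu(s)-\mu(j)$ is a product of linear factors in $s\pm j$. Otherwise put
$\la=s$. In both cases the summand is a proper term in $(s,k)$ over the algebraic closure of
$\C(n)$. Creative telescoping \cite{WZ} gives an equation \eqref{eq:hol} up to boundary terms at
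$k=0$ and $k=n$. These satisfy first-order equations of the same kind, so $p_n$ is holonomic.
\end{proof}

\subsection{The transform of Groenevelt and Koelink}
The operator in \cite{GK} has the form $r(x)(L+\rho)$, with $r$ a polynomial and $L$ the Jacobi
differential operator. If $L$ is replaced by the Wilson difference operator, then
$\deg b=2+\deg r$. So for nonconstant $r$ there is no holonomic eigenfunction, by Theorem
\ref{thm:main}.

The kernel from \cite{GK} is not holonomic either. With $\delta=\sqrt{\la+(\alpha+1)^2}$ and
$\eta=\sqrt{\la+(\beta+1)^2}$, where $\alpha,\beta>-1$, it is
\[
\varphi_\la(x)=\Big(\frac{1-x}2\Big)^{\frac{\delta-\alpha-1}2}
\Big(\frac{1+x}2\Big)^{\frac{\eta-\beta-1}2}
{}_2F_1\Big(\genfrac{}{}{0pt}{}{\frac12(1+\delta+\eta-\kappa),\ \frac12(1+\delta+\eta+\kappa)}
{1+\eta};\frac{1+x}2\Big).
\]

\begin{prop}
Let $\alpha\ne\beta$. Let $F$ be the field of meromorphic functions of $s$ on a small disc, and let
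$\la_1,\dots,\la_N\in F$ be distinct and nonconstant. Then the functions
$\partial_s^k\varphi_{\la_j(s)}(x)$ are linearly independent over $F(x)$. In particular,
$\varphi_\la$ is not an eigenfunction of any differential-difference operator in the spectral
variable with a nonconstant eigenvalue in $\C(x)$.
\end{prop}

\begin{proof}
Since $\delta^2-\eta^2$ is a nonzero constant, $1,\delta,\eta$ are linearly independent over $\C$.
So the hypergeometric equation for each $\varphi_{\la_j}$ is irreducible over $F(x)$. If the
equations for $\la_i$ and $\la_j$ are isomorphic, the exponents at $x=\pm1$ give
$\delta_j=\pm\delta_i+m$ and $\eta_j=\pm\eta_i+n$ with $m,n\in\Z$. Substituting in
$\delta^2-\eta^2$ shows that $m=n=0$, so $i=j$. Thus the modules generated by the
$\partial_s^k\varphi_{\la_j}$ for different $j$ have no common composition factor, and their sum is
direct. For fixed $j$ the expansion of $\partial_s^k\varphi_{\la_j}$ at $x=-1$ has degree exactly
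$k$ in $\log(1+x)$, so these functions are independent.
\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{sec:proofs}
We prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i) in Theorem
\ref{thm:main}, and then Theorem \ref{thm:q}.

\subsection{Contiguous relations}\label{ssec:cont}
Let $K=\C(\la)$. Let $M$ be the difference module of $J-\la$. It is the $K(x)$-vector space with
basis $f,S^{-1}f$, on which $S$ acts semilinearly by $Sf=(\la-b)f-aS^{-1}f$. An \emph{invariant
line} is a line spanned by a vector $v$ with $A_\la v=\mu v^+$. Its \emph{multiplier} $\mu$ is
determined up to a coboundary. Gauge transformations preserve invariant lines and their
multipliers.

\begin{lem}\label{lem:basic}
Let $\la(s)$ be a nonconstant polynomial.
\begin{enumerate}[(a)]
\item $M$ is simple over $\C(x,s)$.
\item The denominator of $B$ in \eqref{eq:cont} is a polynomial in $x$ times a polynomial in $s$.
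\item $J$ is a Darboux transform of $J_0$ if and only if their modules are isomorphic over $K(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise there is an invariant line, spanned by a vector $v$ with coprime entries in
$\C(x)[s]$. As $A_\la\in\GL_2(\C(x)[s])$, we have $\mu\in\C(x)$. The second row of $A_\la v=\mu v^+$
shows that $v_1$ and $v_2$ have the same degree in $s$. This contradicts the first row.

(b) By \eqref{eq:cont}, the shift in $x$ permutes the finitely many polar curves of $B$ that are not
of the form $x=\text{const}$. So these curves are of the form $s=\text{const}$.

(c) Let $e$ be the generator for $J_0$. If $J\mathcal P=\mathcal PJ_0$, then $f\mapsto\mathcal Pe$
is a morphism. Every operator can be written as $\sum_j(g_j+\tilde g_jS)J_0^j$ with
$g_j,\tilde g_j\in\C(x)$, so only the zero operator annihilates $e$. Hence the morphism is nonzero,
and it is an isomorphism by (a). Conversely, the argument for (b) applies to the matrix of an
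isomorphism. It gives $h(\la)f=\sum_j\la^j(g_j+\tilde g_jS)e=\mathcal Pe$ for a polynomial $h\neq0$.
Then $(J\mathcal P-\mathcal PJ_0)e=0$.
\end{proof}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)}]
Let $Y=(f,S^{-1}f)^t$ for a holonomic eigenfunction $f$. In the difference case the entries of
$Y(x,s+j)$ span a copy of the simple module with matrix $A_{\la(s+j)}$. For $j\in\N$ all these
copies lie in one finite-dimensional module over $\C(x,s)$. So two of them are isomorphic, which
gives \eqref{eq:cont}.

In the differential case (compare \cite{HS}), let $V_j$ be the span of the entries of
$Y,\dots,\partial_\la^jY$. We have
$S\partial_\la^jY=A_\la\partial_\la^jY+j(\partial_\la A_\la)\partial_\la^{j-1}Y$. So $V_j/V_{j-1}$
is a quotient of $M$, and has dimension $2$ or $0$. Let $j\geq1$ be minimal with $V_j=V_{j-1}$. Then
$\partial_\la^jY=\sum_{i<j}C_i\partial_\la^iY$ with unique matrices $C_i$. Apply $S$ and compare the
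coefficients of $\partial_\la^{j-1}Y$. This gives \eqref{eq:cont} with $B=C_{j-1}/j$.
\end{proof}

\subsection{Formal solutions}\label{ssec:formal}
Define the left and right continued fractions $l,r\in\la+\C(x)[[\la^{-1}]]$ by
\begin{equation}\label{eq:cf}
l(x)=\la-b(x)-\frac{a(x)}{l(x-1)},\qquad r(x)=\la-b(x)-\frac{a(x+1)}{r(x+1)}.
\end{equation}
The vectors $v^l=(l(x-1),1)^t$ and $v^r=(a(x),r(x))^t$ satisfy
\begin{equation}\label{eq:lines}
A_\la v^l=l(x-1)\,(v^l)^+,\qquad A_\la v^r=\frac{a}{r^+}\,(v^r)^+.
\end{equation}
There are no other invariant lines over $\C(x)((s^{-1}))$. Indeed, a solution of
$y^++a/y=\la-b$ has degree $\pm\deg\la$ in $s$, and it is then determined recursively. For
$D=\det(v^l,v^r)=\la^2+O(\la)$ we obtain from \eqref{eq:lines}
\begin{equation}\label{eq:D}
D^+/D=r(x+1)/l(x-1).
\end{equation}
A solution \eqref{eq:wave} exists if and only if
\begin{equation}\label{eq:R}
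l(x-1)=\la\,w^+/w\qquad\text{for some }w\in1+\la^{-1}\C(x)[[\la^{-1}]].
\end{equation}

\begin{lem}\label{lem:R}
A contiguous relation implies \eqref{eq:R}.
\end{lem}

\begin{proof}
Write $\log(l(x-1)/\la)=\sum_{k\ge1}\rho_k(x)\la^{-k}$. Let $\bar\rho_k$ be the class of $\rho_k$ in
$\C(x)/(S-1)\C(x)$. We have to show that all $\bar\rho_k$ vanish.

In the difference case $B$ maps the line $v^l$ for $\la(s)$ to the line $v^l$ for $\la(s+m)$,
because a coboundary has degree $0$ in $s$. So the quotient of the two multipliers is $g^+/g$ with
$g\in\C(x)((s^{-1}))$. This quotient tends to $1$, so the leading coefficient of $g$ is constant.
Taking logarithms, and using that constants lie in $(S-1)\C(x)$, we find
\[
\sum_k\bar\rho_k\big(\la(s+m)^{-k}-\la(s)^{-k}\big)=0.
\]
The expressions in brackets have distinct degrees, so all $\bar\rho_k$ vanish.

In the differential case write $\partial_\la v^l-Bv^l=gv^l+\tilde gv^r$. Differentiate the first
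equation in \eqref{eq:lines} and take the component along $(v^l)^+$. This gives
$\partial_\la\log l(x-1)=g-g^+$, so $k\bar\rho_k=0$.
\end{proof}

\subsection{The growth of the coefficients}
The next lemma is a uniform version of the usual bounds for rational solutions, cf.\ \cite{AbB}.

\begin{lem}\label{lem:bound}
Suppose $\deg b\ge3$ or $\deg\De\ge3$. Then there is a finite-dimensional $\C$-space $\mathcal G$ of
matrices over $\C(x)$ with the following property. If $R$ is a commutative $\C$-algebra,
$\la,\mu\in R$, and $G$ is a matrix over $R\otimes\C(x)$ with $G^+A_\la=A_\mu G$, then
$G\in R\otimes\mathcal G$.
\end{lem}

\begin{proof}
The matrix $G$ has finitely many poles and $G^+=A_\mu GA_\la^{-1}$. So the poles of $G$ lie in a
finite set determined by the zeros of $a$ and the poles of $a$ and $b$, and their orders are bounded
in terms of $a$ and $b$. It remains to bound $\deg G$. For $g=(S+\frac12b)f$ we have
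\begin{equation}\label{eq:fg}
Sf=-\tfrac12bf+g,\qquad Sg=\big(\tfrac14\De-\tfrac12\la b\big)f+\big(\la-\tfrac12b^+\big)g.
\end{equation}
Put $d=\deg b$ and $\varrho=\frac12\deg\De$.

Suppose $\varrho\le d-1$. Then $d\ge3$. In the basis $f,x^{1-d}g$ the matrix of $S$ is
$-\frac12b\,(I+\Theta/x+O(x^{-2}))$, with a complex matrix $\Theta$ independent of $\la$. If $G$ has
leading term $G_kx^k$ in this basis, then $kG_k=[\Theta,G_k]$. This leaves finitely many $k$.

Suppose $\varrho>d-1$. Then $\varrho\ge\frac32$. The vector $(1,y)^t$ spans an invariant line of
\eqref{eq:fg}, with multiplier $\rho=y-\frac12b$, if
\[
y\,y^++\tfrac12(b^+y-b\,y^+)=\tfrac14\De+\la\big(y-\tfrac12b\big).
\]
For $y$ of degree $\varrho$ the terms $yy^+$ and $\frac14\De$ dominate. Moreover, adding a lower
order term $\tilde y$ to $y$ changes the equation by $2y\tilde y(1+o(1))$. So there are two solutions
$y_\pm=\pm\frac12\sqrt\De\,(1+o(1))$ in $\C[\la]((x^{-1/2}))$. Subtracting the equation for $\la=0$
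gives
\[
\rho_\pm(\la)/\rho_\pm(0)=1+O(x^{-\varrho}).
\]
On the other hand, $\rho_\pm/\rho_\mp-1=(y_\pm-y_\mp)/\rho_\mp$ has degree greater than $-1$, and its
leading coefficient lies in $\C^*$. In the bases that diagonalize $A_\la$ and $A_\mu$, the entries of
$G$ satisfy $G_{ij}^+=G_{ij}\,\rho_i(\mu)/\rho_j(\la)$. Hence the off-diagonal entries vanish, and
the diagonal entries are $O(1)$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)$\Rightarrow$(iii)}]
By Lemma \ref{lem:R} only the degree bounds remain. Suppose they fail. Consider the linear map
$G\mapsto G^+A_\la-A_\mu G$ on $\mathcal G$. Its minors of order $\dim\mathcal G$ are polynomials in
$(\la,\mu)$. We use Lemmas \ref{lem:basic}(b) and \ref{lem:bound} to show that they are zero.

In the difference case, iterating \eqref{eq:cont} shows that the minors vanish at
$(\la(s),\la(s+jm))$ for all $j\geq1$. In the differential case let $B_0=I$ and
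$B_{j+1}=\partial_\la B_j+B_jB$. Then $G=\sum_jB_j\eps^j/j!$ is a solution for $\mu=\la+\eps$ over
$K[\eps]/(\eps^k)$, for every $k$. So the minors vanish to infinite order on the diagonal. In both
cases they vanish identically.

Taking $\mu=0$ gives a matrix $G\ne0$ over $K(x)$ with $G^+A_\la=A_0G$. By Lemma
\ref{lem:basic}(a) it is invertible. Then $A_0Gv^l=l(x-1)(Gv^l)^+$. This is impossible, because the
right hand side has higher degree in $\la$.
\end{proof}

\subsection{The singularities}\label{ssec:sing}
For $\xi\in\C$ put $\nu=\nu(\xi)=\sum_{k\in\Z}\ord_{\xi+k}a$. Choose $i,j$ so large that the zeros of
$a$ and the poles of $a$ and $b$ in $\xi+\Z$ lie strictly between $\xi-i$ and $\xi+j$. Set
\[
T(x)=A_\la(x+j-1)\cdots A_\la(x-i).
\]
Its determinant is independent of $\la$ and has order $\nu$ at $\xi$. We call the class $\xi+\Z$
\emph{polar} if $T$ has a pole at $\xi$, and \emph{regular} otherwise. This does not depend on
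$i,j$.

\begin{prop}\label{prop:sing}
Assume \eqref{eq:R}. For a regular class $T(\xi)\ne0$. For a polar class the pole is simple and its
residue lies in $\GL_2(\C[\la])$, so that $\nu=-2$. Moreover, in the polar case there is
$c\in2\xi+\Z$ with
\begin{equation}\label{eq:sym}
b(c-x)=b(x),\qquad a(c+1-x)=a(x).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a relation between $l$ and $r$.}
The coefficients of $l$ are regular at $\xi-i-\N$, and each coefficient of $w$ has finitely many
poles. So \eqref{eq:R} shows that all coefficients of $w$ are regular at $\xi-i$. By \eqref{eq:D},
$\tilde w=wD$ satisfies $\tilde w^+/\tilde w=r^+/\la$. In the same way $\tilde w$ is regular at
$\xi+j$. Therefore
\begin{equation}\label{eq:key}
\det\big(T(x)v^l(x-i),\,v^r(x+j)\big)=\la^{i+j}\,\frac{\tilde w(x+j)}{w(x-i)}
\end{equation}
is regular and nonzero at $\xi$. This proves the first statement.

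Suppose $T$ has a pole of order $k\geq1$. Put $\eps=x-\xi$ and $U=\eps^kT$. By \eqref{eq:key} the
vectors $Uv^l(x-i)$ and $v^r(x+j)$ are proportional modulo $\eps^k$. The continued fractions
$l(\xi-i-1)$ and $r(\xi+j)$ do not terminate, so they do not lie in $\C(\la)$. If $U(\xi)$ had rank
one, then $U(\xi)v^l(\xi-i)$ would be nonzero with slope in $\C(\la)\cup\{\infty\}$, a
contradiction. So $U(\xi)\in\GL_2(\C[\la])$ and $\nu=-2k$. With the dot denoting the fractional
linear action, we obtain
\begin{equation}\label{eq:mob}
r(x+j)\equiv\tilde U\cdot l(x-i-1)\pmod{\eps^k},\qquad
\tilde U\in\GL_2\big(\C[\la,\eps]/(\eps^k)\big).
\end{equation}

\emph{Step 2: the symmetry.}
We use the argument for Serret's theorem on equivalent continued fractions, see \cite{Sc}, at
$\eps=0$. Increasing $i$ multiplies $\tilde U$ on the right by a matrix of consecutive convergents
of $l$. For large $i$ the first entry of the bottom row of the product has higher degree than the
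second. Euclid's algorithm then writes the product as
\[
\begin{pmatrix}h_0&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}h_N&1\\1&0\end{pmatrix},
\qquad h_n\in\C[\la],\quad \deg h_n>0\ \text{ for }n>0,
\]
times a constant diagonal matrix. By uniqueness of continued fraction expansions, the $h_n$ are the
first partial quotients of $r(\xi+j)$. So after increasing $j$ as well, $\tilde U$ is constant and
diagonal at $\eps=0$. Both $l$ and $r$ start with $\la$, so we may assume $\tilde U=I+O(\eps)$.

Now $r(\xi+j)=l(\xi-i-1)$. Comparing the two continued fractions gives \eqref{eq:sym}, with
$c=2\xi+j-i-1$, at infinitely many points, and hence identically.

\emph{Step 3: the pole is simple.}
Suppose $k\ge2$, and put $\zeta=\xi+j$. By \eqref{eq:sym} we have $l(c-x)=r(x)$. So \eqref{eq:mob}
becomes $r(\zeta+\eps)\equiv\tilde U\cdot r(\zeta-\eps)$. The terms of order $\eps$ show that
$\mathcal S=1/r(\zeta)$ and its derivative $\dot{\mathcal S}$ with respect to $\zeta$ satisfy
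\begin{equation}\label{eq:ric}
\dot{\mathcal S}=g_0+g_1\mathcal S+g_2\mathcal S^2,\qquad g_0,g_1,g_2\in\C[\la].
\end{equation}
Here $\mathcal S$ is the moment series of the functional $\mathcal L$ for \eqref{eq:rec} with
$a_n=a(\zeta+n)$ and $b_n=b(\zeta+n)$. The derivative $\dot{\mathcal S}$ comes from the first-order
variation $\dot a_n=a'(\zeta+n)$, $\dot b_n=b'(\zeta+n)$.

Let $H_n=\mathcal L(p_n^2)=a_1\cdots a_n$, and let $Q_n$ be $p_n\mathcal S$ minus its polynomial
part. Differentiating the continued fraction gives
\[
\partial\mathcal S/\partial b_n=Q_n^2/H_n,\qquad \partial\mathcal S/\partial a_n=Q_nQ_{n-1}/H_n.
\]
These have the form \eqref{eq:ric}, with $g_2$ a nonzero multiple of $p_n^2$ or $p_np_{n-1}$. The
latter polynomials form a basis of $\C[\la]$. So after changing finitely many $\dot a_n$ and
$\dot b_n$ we may assume $g_2=0$.

Then $\dot{\mathcal L}(p)=\mathcal L(g_1p)$, which is a Toda flow, and orthogonality gives
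$\dot H_n=\mathcal L(g_1p_n^2)$. For large $n$ this equals $H_n\theta(\zeta+n)$, where
$\theta\in\C(x)$ is the coefficient of $S^0$ in $g_1(J)$. Hence $a'/a=\theta(x)-\theta(x-1)$. Summing
the residues over $\xi+\Z$ gives $\nu=0$, which contradicts $\nu=-2k$.
\end{proof}

If \eqref{eq:sym} holds for two values of $c$, then $a$ and $b$ are constant and no class is polar.
So after a translation of $x$ there are two cases.
\begin{itemize}
\item[] \emph{Case 1.} All classes are regular.
\item[] \emph{Case 2.} \eqref{eq:sym} holds with $c=0$, and only $\Z$ and $\frac12+\Z$ can be polar.
\end{itemize}

\subsection{Reduction to a classical operator}\label{ssec:red}
We assume (iii) and prove (iv). By Lemma \ref{lem:basic}(c) it suffices to find a nonzero element of
$M$ that satisfies a classical recurrence. Put
\[
f^*=(Sf-aS^{-1}f)/x.
\]
In Case 1 let $t=x$. In Case 2 let $t=x^2$, and let $\iota$ be the involution of $M$ that fixes $f$
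and $f^*$ and is semilinear for $x\mapsto-x$. It interchanges $Sf$ and $aS^{-1}f$, and
\eqref{eq:sym} gives
\begin{equation}\label{eq:iota}
\iota S\iota=aS^{-1},\qquad (S\iota)^2=a^+.
\end{equation}
In both cases let $V=K(t)f\oplus K(t)f^*$.

\subsubsection{A lattice}
For $\xi\in\C$ consider the lattices in $M$ over the local ring of $K[x]$ at $\xi$. Their homothety
classes are the vertices of a tree \cite[Ch.~II]{Se}. If a transition matrix between two lattices is
scaled to be regular and nonzero at $\xi$, then their distance is the order of its determinant. We
use $S$ to identify the trees at all points of $\xi+\Z$.

Let $o_\xi$ be the class of the lattice spanned by $f,S^{-1}f$ at $\xi$. For $k\to\pm\infty$ the
vertices $o_{\xi+k}$ become constant, say $o^\pm$. By Proposition \ref{prop:sing} the distance from
$o^-$ to $o^+$ is $\nu$ for a regular class, and $0$ for a polar class.

We now choose new vertices $v_\xi$. On a regular class let $v_{\xi+k}$, $k\in\Z$, run from $o^-$ to
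$o^+$ along the geodesic, moving by at most one step at a time. In Case 2 we do this only for
$2\xi\notin\Z$, and in such a way that $v_{-\xi}=\iota v_\xi$. This is possible because $\iota$
interchanges $o^+$ and $o^-$, by \eqref{eq:iota}.

For the two remaining classes in Case 2, write $a(x+1)=\chi(x)\chi(-x-1)$ with $\chi\in\C(x)$. Put
\[
(\jmath,d)=(\iota,\,0)\ \text{ if }\xi=0,\qquad
(\jmath,d)=(\chi^{-1}S\iota,\ \ord_\xi\chi)\ \text{ if }\xi=-\tfrac12.
\]
The involution $\jmath$ acts on the tree at $\xi$ and interchanges $o^\pm$. By \eqref{eq:sym}, $\nu$
is even. If the class is polar, let $v=o^+$. If it is regular, then $\jmath$ fixes the midpoint
between $o^-$ and $o^+$, and an eigenline of $\jmath$ in the fibre gives a fixed neighbor $v$ of the
midpoint. In both cases there is a walk with $\frac12\nu+1$ steps from $v$ to $o^+$. Let $v_0=v$,
respectively $v_{\pm1/2}=v$. Follow this walk at the points further to the right, and define the
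vertices on the left by $\iota$. The class then contains $\nu+2$ steps.

We claim that $\jmath$ acts as a scalar on the fibre of $v$. For $\omega=f\wedge Sf$, the quotient
$\jmath\omega/\omega$ has the value $(-1)^{d+1}$ at $\xi$. The vertex $o^+$ is represented by a
lattice with determinant $a(x+1)\cdots a(x+k)\,\omega$, $k$ large, and this factor has order
$\frac12\nu+d$. So a lattice in the class $v$ has determinant $(x-\xi)^n\omega$ with
$n\equiv d+1\pmod2$. Hence $\jmath$ acts on its fibre as an involution of determinant $1$, which
proves the claim.

Almost all $v_\xi$ are spanned by $f,f^*$. In Case 2 the claim shows that $v_0$ has a representative
with an $\iota$-invariant basis. So in both cases there is a $K[t]$-lattice $\mathcal F\subset V$
that has class $v_\xi$ at each $\xi\in\C$, and is spanned by $f,f^*$ at all other primes of $K[x]$.

\subsubsection{The choice of a basis}
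In the basis $f,f^*$ the matrix of $S$ is
\begin{equation}\label{eq:inf}
\frac12\begin{pmatrix}\la-b&x\\[1mm]
\dfrac{(\la-b)(\la-b^+)-4a^+}{x+1}&\dfrac{x(\la-b^+)}{x+1}\end{pmatrix}
=-\frac b2I+x\Theta+O(1),
\end{equation}
by the degree bounds in (iii). If $\deg b\le1$, then $\Theta$ has complex entries. Let
$\mathcal F_\infty$ be the lattice spanned by $f,f^*$ at $t=\infty$. A change of basis $H$ of
$\mathcal F_\infty$ satisfies $H^+H^{-1}=I+O(x^{-2})$. So it preserves the form of the right hand
side of \eqref{eq:inf}, and it conjugates $\Theta$.

By the Birkhoff--Grothendieck theorem, which holds over any field, $\mathcal F$ has a basis
$e_1,e_2$ such that $t^ie_1,t^je_2$ is a basis of $\mathcal F_\infty$, with $i\ge j$. Write
$Se_m=\sum_nE_{mn}e_n$. By \eqref{eq:inf},
\begin{equation}\label{eq:est}
E_{11},E_{22}=-\tfrac12b+O(x),\qquad E_{12}=O(xt^{j-i}),\qquad E_{12}E_{21}=O(x^2).
\end{equation}
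We can arrange that
\begin{equation}\label{eq:small}
E_{12}=o(x).
\end{equation}
This is clear if $i>j$. If $i=j$ and $\deg b\le1$, we make $\Theta$ triangular by a change of basis
in $\GL_2(K)$. If $\deg b=2$, then $\deg a=4$, so some class contains a step. Postponing its last
step by one position replaces $\mathcal F$ by a neighboring lattice at a single value of $t$. This
changes the parity of $i+j$, so we may assume $i>j$.

Write $E=g\,C$, where $g\in K(x)$ and $C$ has coprime entries in $K[x]$. The zeros of $\det C$ are
the points where the steps are taken, and they are simple. On the other hand, $\det E$ is $a^+$
times a coboundary. So $g$ has total order $0$ on every orbit of the shift, except that in Case 2 it
has total order $-1$ on $\Z$ and on $\frac12+\Z$. After scaling $C$ by an element of $K$ we have
\[
g=g_0\,h^+/h,\qquad g_0=1\ \text{ in Case 1},\qquad g_0=\frac1{2x(2x+1)}\ \text{ in Case 2},
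\]
with $h\in K(x)$. Comparing leading coefficients shows that $\det C\in\C[x]$. In the basis
$e_1/h,e_2/h$ the matrix of $S$ is $g_0C$. Note that $C_{12}\ne0$, since $M$ is simple. We put
$e=e_1/h$.

\subsubsection{Case 1}
By \eqref{eq:small}, $C_{12}$ does not depend on $x$. Eliminating $e_2$ gives
\begin{equation}\label{eq:e1}
Se+a_0S^{-1}e=We,\qquad a_0(x)=\det C(x-1),\qquad W=C_{11}(x)+C_{22}(x-1)\in K[x].
\end{equation}
It follows from \eqref{eq:est} that $\deg W\le2$ and $\deg(WW^+-4a_0^+)\le2$.

\subsubsection{Case 2}
Since $\iota$ fixes $e_1$ and $e_2$, \eqref{eq:iota} shows that $C(-x-1)C(x)$ is scalar. By the
claim above, $C(-\frac12)$ is a nonzero scalar matrix. As the entries of $C$ are coprime, it follows
that $C(-x-1)=\adj C(x)$. So $C_{12}$ is odd about $-\frac12$, and it is $o(x^3)$ by
\eqref{eq:small}. After scaling $e_2$,
\[
C=\begin{pmatrix}u(x)&2x+1\\ *&u(-x-1)\end{pmatrix},\qquad \det C=P(x)P(-x-1),
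\]
with $u\in K[x]$ and $P\in\C[x]$. By \eqref{eq:est}, $u$ and $P$ have degree at most $4$, and their
coefficients of $x^4$ agree up to sign. Also $u(-\frac12)=\pm P(-\frac12)$.

We can make both signs positive. Indeed, we may replace $P$ by $-P$. We may also replace a factor
$x-p$ of $P$ by $-x-1-p$, which changes the sign of the leading coefficient but not $P(-\frac12)$.
Then $u=P+(2x+1)u_1$ with $\deg u_1\le2$. Eliminating $e_2$ gives, with $\si$ as in \eqref{eq:Q},
\begin{equation}\label{eq:e2}
Se+\si(x-1)\si(-x)S^{-1}e=\Big(\frac{u(x)}{2x(2x+1)}+\frac{u(-x)}{2x(2x-1)}\Big)e
=\big(\si(x)+\si(-x)+W\big)e,
\end{equation}
where $W=(u_1(x)-u_1(-x))/(2x)\in K$.

\subsubsection{The dependence on $\la$}
In \eqref{eq:e1} and \eqref{eq:e2} only $W$ depends on $\la$. Complete $K(x)$ at a point
$\la_0\in\C\cup\{\infty\}$. As in \eqref{eq:cf}, the recurrence for $e$ has an invariant line whose
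multiplier has a pole at $\la_0$ if and only if $W$ has a pole there. In that case the multiplier
and $W$ have the same leading term, up to a shift of $x$.

For $M$ such a line exists only at $\la_0=\infty$, with leading term $\la$. Hence
$W=\la W_1(x)+W_0(x)$, where $W_1$ is a coboundary. Since $W_1$ is a polynomial, $W_1=1$. So
$J_0e=\la e$, with $J_0$ of type (L) in Case 1 and of type (Q) in Case 2. This proves
(iii)$\Rightarrow$(iv).

\subsection{Eigenfunctions of the classical operators}
By Lemma \ref{lem:basic}(c), it suffices for (iv)$\Rightarrow$(i) to give a holonomic eigenfunction
for each classical operator.

In type (L) with constant $a$ we use Chebyshev polynomials if $b$ is constant, and Bessel functions
of order $x+s$ otherwise. If $\deg a=1$ and $b$ is constant, we use Hermite polynomials. In type (Q)
with constant $P$ we use the Bessel function $I_{2x}\big(2\sqrt{P/(\la-\ga)}\big)$. All these are
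taken up to a factor depending on $x$.

In all other cases $J_0$ is conjugate to $\mathcal D=\si(S-1)+\tau(S^{-1}-1)+\ga$. In type (L) this
follows by factoring $a$; here $\si,\tau$ are polynomials of degree at most $2$,
$\deg(\si-\tau)\le1$, and $\tau$ has a zero $p$. We put $\phi_k=(p-x)_k$ and $P_1=\si$. In type (Q)
we have $\tau(x)=\si(-x)$. We write $P=(x+p)P_1$ and put $\phi_k=(p-x)_k(p+x)_k$. In both types a
direct calculation gives
\[
\mathcal D\phi_k=\mu(k)\phi_k+\pi(k)\phi_{k-1},\qquad \pi(k)=-kP_1(p+k-1),
\]
with a polynomial $\mu$ of degree at most $2$. Let $k_0$ be the largest zero of $\pi$ in $\N$. Then
\[
\sum_{k\ge k_0}\phi_k(x)\prod_{j=k_0}^{k-1}\frac{\la-\mu(j)}{\pi(j+1)},\qquad x\in p+\N,
\]
is a nonzero eigenfunction. It is a terminating proper hypergeometric sum, with $\la=\mu(s)$ if
$\mu$ is not constant and $\la=s$ otherwise. So it is holonomic by \cite{WZ}. This completes the
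proof of Theorem \ref{thm:main}.

\subsection{The $q$-case}
We prove Theorem \ref{thm:q}. Now $g^+(x)=g(qx)$, and the classes are the sets
$\xi q^\Z\subset\C^*$. We may assume that $a$ and $b$ are not both constant, and that $\la(z)$ has a
pole at $z=\infty$.

\subsubsection{Formal solutions and singularities}
We first show that \eqref{eq:R} holds with the factor $\la$ replaced by a series in
$\C((\la^{-1}))$. This means that all $\rho_k$ lie in $\C+(S-1)\C(x)$.

If $M$ is simple over $\C(x,z)$, we obtain a contiguous relation for $z\mapsto q^mz$ as in Section
\ref{ssec:cont}. The proof of Lemma \ref{lem:R} then applies, because the functions
$\la(q^mz)^{-k}-\la(z)^{-k}$ have distinct degrees. If $M$ is not simple, an invariant line is
spanned by a vector with coprime entries in $\C(x)[z^{\pm1}]$, and its multiplier is a unit
$\mu(x)z^k$. This line is $v^l$ or $v^r$. By \eqref{eq:lines} and \eqref{eq:D}, $l$ is then a unit
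times a coboundary, and we take logarithms.

Next we replace $(x,q)$ by $(x^k,q^k)$, where $k$ is maximal with $a,b\in\C(x^k)$. The property just
proved is preserved, by averaging over the $k$-th roots of unity. The proof of Proposition
\ref{prop:sing} applies with the local parameter $\eps=\log(x/\xi)$ and the derivation
$x\partial_x$. A polar class gives $b(c/x)=b(x)$ and $a(cq/x)=a(x)$, with $c\in\xi^2q^\Z$. By the
maximality of $k$ there is at most one such $c$, and we scale $x$ so that $c=1$.

\subsubsection{No polar classes}
All $\nu$ are nonnegative, and their sum is $-\ord_0a-\ord_\infty a\le0$. So they all vanish, and
$a(0)\neq0$. At $\xi\in\C^*$ take the lattice spanned by $S^kf,S^{k-1}f$ for large $|k|$. At all
other points, including $0$ and $\infty$, take the lattice spanned by $f,Sf$. This defines a bundle
$\mathcal O(i)\oplus\mathcal O(j)$ on the projective line over $K$ that is preserved by $S$. Since
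$M$ is simple over $K(x)$, we have $i=j$. So $S$ has a constant matrix, which is conjugate to
$A_\la(0)$. This is the case of the theorem in which $\si$ is constant.

\subsubsection{The symmetric case}
Let $t=x+x^{-1}$ and $f^*=t\,(Sf-aS^{-1}f)/(x-x^{-1})$, and let $\iota$ be semilinear for
$x\mapsto1/x$. We construct $\mathcal F$ as in Case 2 of Section \ref{ssec:red}. The points $\pm1$
take the place of $0$, and the points $\pm q^{-1/2}$ take the place of $-\frac12$. The total number
of steps is $8-2\ord_0a$.

The matrix of $S$ in the basis $f,f^*$ is finite at $0$ and $\infty$. If there is a step, we arrange
$i>j$, and then $E_{12}$ vanishes at $0$ and $\infty$. Otherwise $a(0)=0$, so the eigenvalues at
$x=0$ lie in $K$, and for $i=j$ we can still arrange $E_{12}(0)=0$. Then also $E_{12}(\infty)=0$,
because by \eqref{eq:iota} the matrix $E(1/(qx))$ is a coboundary times $\adj E(x)$.

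As before, $E$ is a coboundary times $C/((1-x^2)(1-qx^2))$, where $C$ has coprime entries in
$K[x^{\pm1}]$ and $\det C$ has complex coefficients. The matrix $C$ is scalar at $\pm q^{-1/2}$. The
behavior at $0$ and $\infty$ shows that $u=C_{11}$ is a polynomial of degree at most $4$, and that
$C_{12}=x(1-qx^2)$ after scaling $e_2$. This entry determines the factor in
\[
C(1/(qx))=q^{-2}x^{-4}\adj C(x).
\]
So $\det C=q^2x^4P(x)P(1/(qx))$, with $P\in\C[x]$ of degree at most $4$ and $P(0)\ne0$.

At both points $\pm q^{-1/2}$ we have $u=\pm P$. Write $P$ as a constant times four factors $1-px$,
where $p=0$ is allowed. Replacing one of them by $q^{1/2}x-q^{-1/2}p$ changes only the sign at
$-q^{-1/2}$. Together with $P\mapsto-P$, this allows us to assume $u=P+(1-qx^2)u_1$ with
$\deg u_1\le2$. Eliminating $e_2$ gives
\[
Se+\si(x/q)\si(1/x)S^{-1}e=\big(\si(x)+\si(1/x)+W\big)e,\qquad
W=\frac{u_1(x)-x^2u_1(1/x)}{1-x^2}\in K.
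\]
As in Section \ref{ssec:red}, $W=W_1\la+W_0$, where the constant $W_1$ is a coboundary. So $W_1=q^n$
for some $n\in\Z$. Replacing $e$ by $x^{-n}e$ and $P$ by $q^{-n}P$ makes $W_1=1$. Lemma
\ref{lem:basic}(c), whose proof is unchanged, now gives Theorem \ref{thm:q}.

\end{document}
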